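\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\nz}{\mathbb{N}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\Dd}{D^{(\delta)}}
\newcommand{\Dg}{D^{(\gamma)}}
\newcommand{\Wd}{W^{(\delta)}}
\newcommand{\Sd}{S^{(\delta)}}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{On the Absence of Positrons in Hartree-Fock Ground States of Heavy Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the Hartree-Fock energy of the electron-positron field at fixed
charge $q<Z+1$ near a nucleus of charge $Z$. For the physical fine structure
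constant and all $Z\leq118$, a minimizer exists and every minimizer is a
projection without positrons, provided that the screening which defines the
Dirac sea obeys an explicit relative bound. If the fine structure constant
$\alpha$ is small, the same is true on the whole range $\alpha Z<1$. A
counterexample shows that a bound on the screening charge alone does not
suffice on that range.
\end{abstract}

\maketitle

\section{Introduction}

The inner electrons of a heavy atom are relativistic, and a relativistic theory
conserves charge but not particle number. Calculations of atomic structure
nevertheless work with electrons only. One would like to know whether this is
exact, i.e., whether the state of least energy at given charge is free of
positrons. We study this question in Hartree-Fock approximation, without photons
and vacuum polarization. The energy is then (Bach et al.\ \cite{BBHS})
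\begin{equation}\label{energy}
\cE(\gamma)=\tr(D_Z\gamma)+\frac\alpha2\iint
\frac{\rho_\gamma(x)\rho_\gamma(y)-|\gamma(x,y)|^2}{|x-y|}\rd x\rd y ,
\end{equation}
where $D_Z$ is the Coulomb-Dirac operator and the mass is one. The positive part
of $\gamma$ describes electrons and its negative part describes positrons. The two
are distinguished by the sign of a screened operator $D_Z+\alpha\Wd$, where
$\Wd$ is the mean field of a given density matrix $\delta\geq0$. The choice
$\delta=0$ is the Furry picture.

Stability of the vacuum was proved in \cite{BBHS}. For $\alpha\approx1/137$ it
was extended to $Z\leq117$ by Brummelhuis et al.\ \cite{BRS} and to $Z\leq132$ by
Morozov and M\"uller \cite{MM}. Much less is known at fixed charge
$\tr\gamma=q$. Barbaroux, Farkas, Helffer, and Siedentop \cite{BFHS} work with
$\alpha Z<\sqrt3/2$ and $q\leq Z$. They prove that minimizers exist and are purely
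electronic projections, if
\begin{equation}\label{old}
\pi\alpha\bigl(\tfrac14+\max\{\tr\delta,q\}\bigr)+4\alpha\tr\delta<d ,
\end{equation}
where $D_Z^2\geq d^2D_0^2$. With the value of $d$ in the arXiv version of
\cite{BFHS}, this covers neutral atoms up to $Z=16$ if $\tr\delta=Z$, and up to
$Z=30$ if $\delta=0$. A condition of this form is still the input of Meng's work on
Mittleman's max-min principle \cite{Meng}, and we know of no later improvement.
For the related Dirac-Fock ground state, S\'er\'e \cite{Sere} reaches
neutral atoms with $Z\leq22$.

We obtain the conclusions of \cite{BFHS} for all $q<Z+1$ in each of the following
cases (Theorems \ref{main} and \ref{nopair}).
\begin{enumerate}
\item[(a)] $\alpha\leq1/137$, $\alpha Z\leq\sqrt3/2$, and
$\|\alpha\Wd D_Z^{-1}\|\leq1/3$.
\item[(b)] $\alpha Z<1$, $k:=\|\alpha\Wd(D_Z+\frac12)^{-1}\|<1$, and
$\alpha\leq c\,(1-k^2)^4$, where $c>0$ is a universal constant.
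\item[(c)] $\alpha Z<\sqrt3/2$ and
$\alpha^2\bigl[(2+q/4)^2+4(\tr\delta)^2\bigr]\leq d^2$, where $d$ is the best constant
in $D_Z^2\geq d^2D_0^2$.
\end{enumerate}
Case (a) exhausts, for the physical $\alpha$, the range of $Z$ in which the problem
is posed in \cite{BFHS}. It contains all known elements. It applies to the Furry
picture and to any screening by electrons from the six lowest hydrogenic shells
(Lemma \ref{shells}). Case (b) is uniform up to the critical coupling. Case (c)
contains \eqref{old}. Among purely electronic states, minimizers exist
without any of these conditions (Proposition \ref{electrons}).

It is natural to expect that the bounds on $\Wd$ could be replaced by
$\tr\delta\leq Z$. This is false on the range $\alpha Z<1$. For the physical
$\alpha$ it fails when $126\leq Z\leq137$ (Theorem \ref{counter}).

Two ideas account for the larger range. First, the choice of the Dirac sea costs
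energy only in second order in the screening. Second, we do not bound the
attraction between a positron and the electrons by the total charge. We play it
off against the repulsion that is released when electrons are removed together with the
positron.

The paper is arranged as follows. Section \ref{s2} fixes the notation. In Section
\ref{s3} we exclude positrons and construct minimizers. Section \ref{s4} derives
the no-pair Dirac-Fock equations. The counterexample is in Section \ref{s5}, and
Section \ref{s6} lists what remains open. The Appendix bounds Coulomb energies
by $|D_Z|$, with constants that stay finite at $\alpha Z=\sqrt3/2$ and as
$\alpha Z\to1$.

\section{Setting of the Problem}\label{s2}

Throughout, $\alpha>0$, $\nu:=\alpha Z\in(0,1)$, $q\in\{1,2,\dots\}$, $p=-i\nabla$, and
$r=|x|$. In $L^2(\rz^3,\cz^4)$ we set $D_0=\boldsymbol\alpha\cdot p+\beta$. The operator
$D_Z=D_0-\nu/r$ is the distinguished self-adjoint realization, whose domain lies
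between $H^1$ and $H^{1/2}$. Its essential spectrum is $\rz\setminus(-1,1)$, and
its eigenvalues in the gap are at least $\sqrt{1-\nu^2}$ \cite{ELS,Thaller}. The
forms of $|D_Z|$ and $|D_0|$ are equivalent \cite[Corollary 1.2]{MM}. Expectations and
traces are understood in the sense of forms on $H^{1/2}$.

Let $F$ be the space of self-adjoint trace class operators $\gamma$ with
$\tr(|D_0||\gamma|)<\infty$. We write $\gamma=\gamma_+-\gamma_-$ for the decomposition into
positive and negative parts, $\gamma(x,y)$ for the matrix-valued kernel, and
$\rho_\gamma$ for the density. The direct and exchange forms are
\[
D[\rho,\rho']=\frac12\iint\frac{\rho(x)\rho'(y)}{|x-y|}\rd x\rd y,\qquad
E[\gamma,\gamma']=\frac12\iint\frac{\tr_{\cz^4}\gamma(x,y)^*\gamma'(x,y)}{|x-y|}\rd x\rd y ,
\]
and $Q[\gamma,\gamma']=D[\rho_\gamma,\rho_{\gamma'}]-E[\gamma,\gamma']$. A repeated argument is
written only once. Both $E[\gamma,\gamma']$ and $Q[\gamma,\gamma']$ are nonnegative if
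$\gamma,\gamma'\geq0$. For orthonormal $u,v$ one has
\begin{equation}\label{rank}
Q[\pr u]=0,\qquad Q[\pr u-\pr v]<0 .
\end{equation}

Let $\varphi^{(\gamma)}=\rho_\gamma*r^{-1}$, and let $W^{(\gamma)}$ be $\varphi^{(\gamma)}$ minus the
operator with kernel $\gamma(x,y)/|x-y|$. With $\Dg=D_Z+\alpha W^{(\gamma)}$ we have
\begin{equation}\label{expand}
\cE(\gamma+\xi)=\cE(\gamma)+\tr(\Dg\xi)+\alpha Q[\xi].
\end{equation}
For $0\leq\gamma\in F$, the potential $\varphi^{(\gamma)}$ is bounded,
$(\varphi^{(\gamma)})^{1/2}|D_0|^{-1/2}$ is compact, and
\begin{equation}\label{W}
0\leq W^{(\gamma)}\leq\varphi^{(\gamma)},\qquad
\|W^{(\gamma)}u\|\leq2\tr\gamma\,\|pu\| ;
\end{equation}
see \cite[Appendix]{BFHS}, \cite[Lemma 2.6]{Sere}, and \cite[Lemma 2]{MST}. So $\Dg$ has the
same domain, form domain, and essential spectrum as $D_Z$.

We will use Hardy's inequality and
\begin{equation}\label{free}
|x-a|^{-1}\leq\tfrac\pi2|p|,\qquad
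D[|u|^2]\leq\tfrac4{3\pi}\|u\|^2(u,|p|u).
\end{equation}
The first bound is Kato's inequality. The second follows from the sharp
Hardy-Littlewood-Sobolev and Sobolev inequalities \cite[Theorems 4.3 and 8.4]{LL} and
$\|u\|_{12/5}^4\leq\|u\|_2^2\|u\|_3^2$.

Fix $0\leq\delta\in F$. As in \cite{BFHS} we put
$\Lambda_+=\chi_{[0,\infty)}(\Dd)$, $\Lambda_-=1-\Lambda_+$, and
\begin{align*}
\Sd&=\{\gamma\in F\mid-\Lambda_-\leq\gamma\leq\Lambda_+,\ \Lambda_-\gamma\Lambda_+=0\},\\
\Sd_{\partial q}&=\{\gamma\in\Sd\mid\tr\gamma=q\}.
\end{align*}
Thus $0\leq\gamma_\pm\leq\Lambda_\pm$ for $\gamma\in\Sd$. We call $\gamma$ \emph{electronic} if
$\gamma_-=0$. Finally, let
\begin{gather*}
\cE_1(\gamma)=\cE(\gamma)-\tr\gamma,\qquad
e_q=\inf\{\cE_1(\gamma)\mid0\leq\gamma\in\Sd,\ \tr\gamma\leq q\},\\
k_\lambda=\|\alpha\Wd(D_Z+\lambda)^{-1}\|\qquad(\lambda=0,\tfrac12).
\end{gather*}

\section{Minimization of the Energy}\label{s3}

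\subsection{The One-Particle Energy}

The first lemma is related to the $\sin2\Theta$ theorem of Davis and Kahan \cite{DK},
but it estimates energies instead of angles. Its proof is a Lyapunov argument.

\begin{lemma}\label{angle}
Let $\lambda\in\{0,\frac12\}$, $H=D_Z+\lambda$, and $k=k_\lambda<1$. Then
\[
\pm(u,Hu)\geq\sqrt{1-k^2}\,(u,|H|u)\qquad\text{for }u\in\Lambda_\pm H^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $w=\alpha\Wd$. Since $\|wu\|\leq k\|Hu\|$, the operator $H+w$ is invertible.
Operator monotonicity of the root gives $w\leq k|H|$. Hence, for
$t\in[-\lambda,0]$,
\[
w^{1/2}(D_Z-t)^{-1}w^{1/2}\geq w^{1/2}H^{-1}w^{1/2}\geq-k>-1 .
\]
By the Birman-Schwinger principle, $\Dd$ has no spectrum in $[-\lambda,0]$. So
$\Lambda_\pm$ are the positive and negative spectral projections of $H+w$.

Let $\theta=\sqrt{1-k^2}$ and $Y=H-\theta|H|$. For $u\in\mathfrak D(H)$ with $\|Hu\|=1$ set
$b=(Hu,|H|u)\in[-1,1]$. Then $(Hu,Yu)=1-\theta b\geq0$,
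$\|Yu\|^2=1-2\theta b+\theta^2$, and
\[
(1-\theta b)^2-k^2(1-2\theta b+\theta^2)=\theta^2(b-\theta)^2\geq0 .
\]
Therefore $\Re((H+w)u,Yu)\geq(Hu,Yu)-k\|Yu\|\geq0$.

Now let $u\in\Lambda_+\mathfrak D(H)$ and $u_t=e^{-t(H+w)}u$. The function $(u_t,Yu_t)$ has
derivative $-2\Re((H+w)u_t,Yu_t)\leq0$ and tends to zero as $t\to\infty$. Thus
$(u,Yu)\geq0$, and this extends to $\Lambda_+H^{1/2}$ by density. For $\Lambda_-$ apply the
same argument to $-H$ and $-w$.
\end{proof}

\subsection{Exclusion of Positrons}

Let $H=D_Z+\lambda$ as above. Suppose that $C_E$ and $C_D$ satisfy
\begin{equation}\label{constants}
2E[\gamma]\leq C_E\tr(|H||\gamma|),\qquad D[|u|^2]\leq C_D\|u\|^2(u,|H|u)
\end{equation}
for all $\gamma\in F$ with $\|\gamma\|\leq1$ and all $u\in H^{1/2}$.

\begin{lemma}\label{key}
Let $k_\lambda<1$, $M=1+\lambda$, and $0<\vartheta\leq\sqrt{1-k_\lambda^2}-\alpha C_E$. Assume that some
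$\gamma'\in\Sd$ satisfies $\gamma'_-\neq0$, $\tr\gamma'\leq q$, and $\cE_1(\gamma')\leq e_q$. Then there is
a nonzero $\gamma\in\Sd$ with $n:=\tr\gamma\leq q$ such that $T:=\tr(|H||\gamma|)$ and
$U:=D[\rho_\gamma]$ obey
\begin{equation}\label{keyineq}
2\alpha U+\vartheta T+M(q-n)\leq\min\Bigl\{Mq,\ \frac{\alpha^2qC_DU}\vartheta\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Minimize $\cE_1$ over the compact set of all $a\gamma'_+-b\gamma'_-$ with $a,b\in[0,1]$ and trace
at most $q$. There is a minimizer $\gamma$ with $b>0$. Indeed, if the minimum is attained
at $b=0$, then it is at least $e_q$, so that $\gamma'$ is a minimizer too. Put
$N_-=\tr\gamma_->0$ and $T_-=\tr(|H|\gamma_-)$. The derivative of $\cE_1$ at $\gamma$ is
\[
\ell(\xi)=\tr((H-M)\xi)+2\alpha Q[\gamma,\xi].
\]
For small $\epsilon>0$ our set contains $(1-\epsilon)\gamma$. It also contains
$(1-\epsilon N_-/q)\gamma+\epsilon\gamma_-$, whose trace is $n+\epsilon N_-(q-n)/q\leq q$. Hence
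\begin{equation}\label{moves}
\ell(\gamma)\leq0,\qquad\ell(\gamma)\leq\frac q{N_-}\,\ell(\gamma_-).
\end{equation}

By Lemma \ref{angle} and \eqref{constants},
$\ell(\gamma)\geq\vartheta T-Mn+2\alpha U$. So the left side of \eqref{keyineq} is at most
$\ell(\gamma)+Mq$, and the first inequality in \eqref{moves} bounds it by $Mq$.

Next, $D[\cdot]^{1/2}$ is a norm. Expanding $\gamma_-$ in eigenfunctions and using
\eqref{constants} and the Schwarz inequality, we get
$D[\rho_{\gamma_-}]\leq C_DN_-T_-$. Moreover $-E[\gamma,\gamma_-]\leq E[\gamma_-]$, because
$E[\gamma_+,\gamma_-]\geq0$. Lemma \ref{angle} now gives
\[
\ell(\gamma_-)\leq-MN_--\vartheta T_-+2\alpha\sqrt{UC_DN_-T_-}
\leq N_-\Bigl(-M+\frac{\alpha^2C_DU}\vartheta\Bigr).
\]
With the second inequality in \eqref{moves} this yields
$\ell(\gamma)+Mq\leq\alpha^2qC_DU/\vartheta$.
\end{proof}

\begin{proposition}\label{nopositrons}
There is a universal constant $c>0$ with the following property. Let $q<Z+1$, and
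assume one of the conditions
\begin{enumerate}
\item[(a)] $\alpha\leq1/137$, $\nu\leq\sqrt3/2$, and $k_0\leq1/3$;
\item[(b)] $k_{1/2}<1$ and $\alpha\leq c\,(1-k_{1/2}^2)^4$;
\item[(c)] $\nu<\sqrt3/2$ and $\alpha^2[(2+q/4)^2+4(\tr\delta)^2]\leq d^2$, where
$d=\|D_0D_Z^{-1}\|^{-1}$.
\end{enumerate}
Then $\cE_1(\gamma')>e_q$ for all $\gamma'\in\Sd$ with $\tr\gamma'\leq q$ and $\gamma'_-\neq0$.
\end{proposition}

\begin{proof}
In each case we show that \eqref{keyineq} is impossible.

\textbf{Case (a).} Take $\lambda=0$. By Lemma \ref{explicit} we may choose $C_E=25.5$ and
$C_D=5.6$. Since $\sqrt{8/9}-25.5/137>0.756$, we may choose $\vartheta=3/4$.

Let $E_1\leq E_2\leq\dots$ be the eigenvalues of $D_Z$ in $(0,1)$, and put
$B=\sum_{j\leq q}(1-E_j)<q$. They make up the spectrum of $|D_Z|$ below $1$. Since
$0\leq\gamma_+\leq1$ and $n\leq\min\{q,\tr\gamma_+\}$, we have $T\geq n-B$. Hence
$\vartheta T+q-n\geq y:=\vartheta(q-B)>0$. With $x=2\alpha U$, inequality \eqref{keyineq} gives
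\[
x+y\leq q,\qquad x+y\leq\frac{\alpha qC_D}{2\vartheta}\,x .
\]
It follows that
\[
\frac{2\vartheta}{\alpha qC_D}\leq\frac x{x+y}\leq1-\frac yq,
\qquad\text{i.e.,}\qquad
\frac32\leq5.6\,\Bigl(\frac{\alpha q}4+\frac{3\alpha B}4\Bigr).
\]
But $\alpha q<\nu+\alpha<0.874$, and $\alpha B\leq5.32\,\alpha+\alpha q/80<0.05$ by Lemma \ref{shells}. So
the right side of the last inequality is less than $1.44$, a contradiction.

\textbf{Case (b).} Take $\lambda=\frac12$, so that $|H|\geq\frac12$. Below, $C$ denotes universal
constants. By Lemma \ref{uniform}, $C_E$ and $C_D$ can be chosen universal. For
small $c$ we may therefore take $\vartheta=\frac12(1-k_{1/2}^2)^{1/2}$. The first bound in
\eqref{keyineq} gives $\tr|\gamma|\leq2T\leq3q/\vartheta$. Thus, by Lemma \ref{uniform},
\[
U\leq D[\rho_{|\gamma|}]\leq C(q/\vartheta)^{2/3}\,T .
\]
We insert this into the second bound and divide by $T>0$. Since $\alpha q\leq2$, we get
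$\vartheta^{8/3}\leq C\alpha^2q^{5/3}\leq C\alpha^{1/3}$. This is false if $c$ is small enough.

\textbf{Case (c).} Take $\lambda=0$. Since $|p|\leq|D_Z|/d$, \eqref{free} allows
$C_E=\pi/(2d)$ and $C_D=4/(3\pi d)$. By \eqref{W}, $k_0\leq2\alpha\tr\delta/d$, so that
$d\sqrt{1-k_0^2}\geq\alpha(2+q/4)$. We may thus take $\vartheta=\alpha q/(4d)$. Then
\eqref{keyineq} implies $2\alpha U+\vartheta T\leq\frac{16}{3\pi}\alpha U$. This is impossible, because
$16/(3\pi)<2$ and $T>0$.
\end{proof}

\subsection{Minimization among Electronic States}

No smallness condition is needed in this subsection. We begin with trial functions
far from the nucleus.

\begin{lemma}\label{far}
Let $0\leq\gamma\in\Sd$ have finite rank.
\begin{enumerate}
\item[(i)] If $\tr\gamma<Z$, there is a unit vector $v\in\Lambda_+H^{1/2}$ with $\gamma v=0$ and
$(v,\Dg v)<1$.
\item[(ii)] There are unit vectors $u_R\in\Lambda_-H^{1/2}$ with $(u_R,\Dg u_R)\to-1$ as
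$R\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal V$ be a space of radial functions in $C_0^\infty(\rz^3\setminus\{0\})$ of dimension
$\operatorname{rank}\gamma+1$. Take a unit vector $e\in\cz^4$ with $\beta e=\pm e$. For normalized
$f\in\mathcal V$ set $\psi=R^{-3/2}f(\cdot/R)e$. All estimates below are uniform in $f$.

By Hardy's inequality and \eqref{W}, both $(\Dd\mp1)\psi$ and $(\Dg\mp1)\psi$ have norm
$O(1/R)$. On the range of $\Lambda_\mp$ we have $|\Dd\mp1|\geq1$. Therefore
$\eta=\Lambda_\mp\psi$ and $(\Dd\mp1)\eta$ are $O(1/R)$. So is $(\Dg\mp1)\eta$, since
$\Dg-\Dd$ is bounded. Consequently
\[
(\Lambda_\pm\psi,(\Dg\mp1)\Lambda_\pm\psi)=(\psi,(\Dg\mp1)\psi)+O(R^{-2}).
\]
The lower sign proves (ii).

For (i) choose $f$, depending on $R$, such that $\gamma\psi=0$. Then $\gamma\Lambda_+\psi=0$. We have
$(\psi,D_0\psi)=1$, and $|\psi|^2$ is radial. By \eqref{W} and Newton's theorem,
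\[
(\psi,(\Dg-1)\psi)\leq-\alpha(Z-\tr\gamma)(\psi,r^{-1}\psi)\leq-c'/R
\]
with some $c'>0$. It remains to take $R$ large and to normalize $\Lambda_+\psi$.
\end{proof}

The next proof follows the usual route \cite{Solovej,Bach,BFHS}.

\begin{proposition}\label{electrons}
Let $q<Z+1$. Then the infimum $e_q$ is attained, and each of its minimizers is a
projection of rank $q$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Existence.} On the range of $\Lambda_+$ consider
\[
h=\Lambda_+(D_Z-1)\Lambda_+=\Dd-1-\alpha\Lambda_+\Wd\Lambda_+ .
\]
The last term is bounded and relatively form compact. So $h$ is bounded below, its
form domain is $\Lambda_+H^{1/2}$, and its negative part $h_-$ is compact. On electronic
states $\cE_1(\gamma)=\tr(h\gamma)+\alpha Q[\gamma]$ with $Q[\gamma]\geq0$. Hence, for a minimizing sequence
$\gamma_j$, the operators $|D_0|^{1/2}\gamma_j|D_0|^{1/2}$ are bounded in trace norm. A
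subsequence converges weak-$*$ to $|D_0|^{1/2}\gamma|D_0|^{1/2}$, where
$0\leq\gamma\leq\Lambda_+$ and $\tr\gamma\leq q$.

We have $\tr(h_-\gamma_j)\to\tr(h_-\gamma)$ by compactness and
$\liminf\tr(h_+\gamma_j)\geq\tr(h_+\gamma)$ by Fatou's lemma. For $\chi\in C_0^\infty$ the operator
$\chi|D_0|^{-1/2}$ is compact, so $\chi\gamma_j\chi\to\chi\gamma\chi$ in trace norm. Along a further
subsequence, kernels and densities converge almost everywhere. The integrand in
\eqref{energy} is nonnegative for electronic states, so
$\liminf Q[\gamma_j]\geq Q[\gamma]$. Thus $\gamma$ is a minimizer.

\textbf{Step 2. Occupation numbers.} Let $\gamma$ be any minimizer. If it had orthonormal
eigenvectors $u,v$ with eigenvalues in $(0,1)$, then by \eqref{expand} and \eqref{rank}
the energy would be strictly concave in the direction $\pr u-\pr v$. Both signs of this
direction are admissible, a contradiction. So at most one eigenvalue lies in $(0,1)$.

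Suppose that $\tr\gamma<q$. If there is a fractional eigenvalue, it can be varied in both
directions, and by \eqref{rank} the energy is affine in it. So the energy does not
depend on it, and we may replace it by zero. We obtain a minimizing projection of rank
at most $q-1<Z$. Adding $\pr v$ with $v$ from Lemma \ref{far}(i) lowers $\cE_1$, a
contradiction. Hence $\tr\gamma=q$, which also rules out a single fractional eigenvalue.
\end{proof}

\subsection{Existence of Minimizers at Fixed Charge}

\begin{theorem}\label{main}
Let $\alpha Z<1$, $0\leq\delta\in F$, and $q<Z+1$. Assume one of the conditions
\textup{(a)}, \textup{(b)}, \textup{(c)} of Proposition \ref{nopositrons}. Then $\cE$ has a
minimizer on $\Sd_{\partial q}$. Every minimizer is a projection of rank $q$ with
$\gamma=\Lambda_+\gamma\Lambda_+$.
\end{theorem}

\begin{proof}
On $\Sd_{\partial q}$ we have $\cE=\cE_1+q$. By Proposition \ref{nopositrons}, $\cE>e_q+q$ on
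states with positrons. By Proposition \ref{electrons}, the minimum over electronic
states is $e_q+q$, and it is attained only at projections.
\end{proof}

\begin{rem}
Since $\pi(q+\frac14)\geq2+q/4$, condition \eqref{old} implies \textup{(c)}. Hardy's
inequality gives $d\geq1-2\nu$. For $\alpha\leq1/137$, condition \textup{(c)} therefore holds
for all $q\leq Z\leq34$ and all $\delta\geq0$ with $\tr\delta\leq Z$.
\end{rem}

\section{The Minimizers Solve the No-Pair Dirac-Fock Equations}\label{s4}

The strict inequality in the next theorem is obtained as in Bach et al.\ \cite{BLLS};
compare \cite[Section 4]{BFHS}.

\begin{theorem}\label{nopair}
Let $\gamma$ be a minimizer as in Theorem \ref{main} or Proposition \ref{electrons}. Then
$\gamma=\sum_{j=1}^q\pr{\psi_j}$ with orthonormal $\psi_j\in\Lambda_+\mathfrak D(D_Z)$ and
\[
\Lambda_+\Dg\Lambda_+\psi_j=\epsilon_j\psi_j,\qquad\epsilon_1\leq\dots\leq\epsilon_q<1 .
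\]
The remaining spectrum of $\Lambda_+\Dg\Lambda_+$ on the range of $\Lambda_+$ lies strictly above
$\epsilon_q$.
\end{theorem}

\begin{proof}
In both cases $\gamma$ is a minimizer for $e_q$. Let $v=\gamma v$ and $u\in\Lambda_+H^{1/2}$ be unit
vectors with $\gamma u=0$. Replace $v$ by $v\cos t+e^{i\phi}u\sin t$ and differentiate the
energy at $t=0$. This gives $(u,\Dg v)=0$. So the range of $\gamma$ is spanned by
eigenvectors $\psi_j$ of $\Lambda_+\Dg\Lambda_+$.

Removing $\psi_q$ changes $\cE_1$ by $1-\epsilon_q$. This is positive, since the resulting state
has trace $q-1$ and thus is not a minimizer. Replacing $\psi_q$ by $u$ gives
$(u,\Dg u)>\epsilon_q$, by \eqref{expand} and \eqref{rank}. The spectrum below $1$ is discrete,
as in Step 1 above, and the last claim follows.
\end{proof}

\section{Pair Creation under Concentrated Screening}\label{s5}

Let $\Lambda^0=\chi_{(0,\infty)}(D_0)$ and $\nu_c=2/(\pi/2+2/\pi)\approx0.906$. On $\Lambda^0H^{1/2}$ the
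form $|D_0|-\nu/r$ is nonnegative for $\nu\leq\nu_c$ (Tix \cite{Tix}) and unbounded
below for $\nu>\nu_c$ (Evans et al.\ \cite{EPS}). We also need
\begin{equation}\label{kato}
\|r^{-1/2}(D_0-it)^{-1}r^{-1/2}\|=1\qquad(t\in\rz);
\end{equation}
see Kato \cite{Kato} and \cite{ELS}. The idea is that a concentrated screening
cloud hides the nucleus from the Dirac sea, while the electrons still feel its full
charge.

\begin{theorem}\label{counter}
Let $\nu_c+\alpha q<\alpha Z<1$. Then there is a $\delta\in F$ with $0\leq\delta\leq1$ and
$\tr\delta=Z$ such that
\[
\inf\{\cE(\gamma)\mid\gamma\in\Sd_{\partial q}\}<\min\{\cE(\gamma)\mid0\leq\gamma\in\Sd_{\partial q}\}.
\]
In particular, no minimizer on $\Sd_{\partial q}$ is electronic.
\end{theorem}

For the physical $\alpha$ this applies to $126\leq Z\leq137$ and $q\leq Z-125$.

\begin{proof}
\textbf{Step 1. Trial functions.} On $\Lambda^0H^{1/2}$ consider the form
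\[
b(\psi)=(1+\alpha q/\nu_c)(\psi,|D_0|\psi)-\nu(\psi,r^{-1}\psi).
\]
Pick $\nu'\in(\nu_c+\alpha q,\nu)$. With $\nu'$ in place of $\nu$, the form is still unbounded
below. Hence there are $\psi_j$ with $\hat\psi_j\in C_0^\infty$,
$(\psi_j,|D_0|\psi_j)=1$, $\|\psi_j\|\to0$, and $b(\psi_j)\leq-(\nu-\nu')/\nu'$. They tend
weakly to zero in $H^{1/2}$, and $b$ is bounded on $H^{1/2}$. So $q+1$ sufficiently
separated members of the sequence span a space $\mathcal V$ of dimension $q+1$ on which
$b(\psi)+\|\psi\|^2$ is negative definite.

By Tix's inequality and translation invariance,
$(\psi,\varphi^{(\gamma)}\psi)\leq(q/\nu_c)(\psi,|D_0|\psi)$ on $\mathcal V$, whenever $0\leq\gamma\in F$ and
$\tr\gamma=q$. Thus there is an $\epsilon>0$ such that, for all these $\gamma$,
\begin{equation}\label{deep}
(\psi,(\Dg+1)\psi)\leq-\epsilon\qquad(\psi\in\mathcal V,\ \|\psi\|=1).
\end{equation}

\textbf{Step 2. The screening.} Choose an integer $N\geq Z$ and orthonormal radial
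functions $\xi_1,\dots,\xi_N\in C_0^\infty(\{r<1\},\cz^4)$. Let $\delta$ be the dilation of
$(Z/N)\sum_j\pr{\xi_j}$ to the ball $\{r<\tau\}$, and let $\chi$ be the indicator function of
that ball. Then $\|\Wd\|=O(1/\tau)$. By Newton's theorem, $\alpha\varphi^{(\delta)}\leq\nu/r$, with
equality outside the ball. The exchange term acts inside the ball only. So
\eqref{W} gives
\[
\Dd=D_0-r^{-1/2}Kr^{-1/2}\qquad\text{with }0\leq K\leq\nu\chi .
\]
Put $R_t=(D_0-it)^{-1}$. If $g=(\Dd-it)f$, then $f=R_tg+R_tr^{-1/2}Kr^{-1/2}f$. By
\eqref{kato},
\[
\|r^{-1/2}f\|\leq(1-\nu)^{-1}\|r^{-1/2}R_tg\| .
\]
The case $t=0$ shows that $\Dd$ is invertible. By \eqref{free},
$\int\|r^{-1/2}R_tg\|^2\rd t\leq\frac{\pi^2}2\|g\|^2$. For normalized $\psi\in\mathcal V$ we have
\[
\|\chi r^{-1/2}R_t\psi\|\leq\sqrt{2\pi}\,\tau\|R_t\psi\|_\infty\leq C\tau(1+t^2)^{-1/2},
\]
with $C$ independent of $\tau$. The formula
$\sgn A=\pi^{-1}\,\mathrm{p.v.}\!\int(A-it)^{-1}\rd t$ and the resolvent identity give
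\[
(g,(\Lambda_+-\Lambda^0)\psi)=\frac1{2\pi}\int_\rz\bigl(r^{-1/2}(\Dd+it)^{-1}g,\,Kr^{-1/2}R_t\psi\bigr)\rd t .
\]
By the Schwarz inequality, $\eta=\Lambda_-\psi=\psi-\Lambda_+\psi$ has norm $O(\tau)$. By Hardy's
inequality and \eqref{W}, $\|\Dd\eta\|\leq\|\Dd\psi\|=O(1)$. Hence $\|D_Z\eta\|=O(1)$ and
$(\eta,|D_Z|\eta)=O(\tau)$. So $\Lambda_+\psi\to\psi$ in $H^{1/2}$ as $\tau\to0$, uniformly on the unit
sphere of $\mathcal V$.

\textbf{Step 3. Adding a pair.} By \eqref{W} and \eqref{free}, the forms $\Dg$ in
\eqref{deep} are bounded on $H^{1/2}$, uniformly in $\gamma$. We can therefore fix $\tau$ so small
that
\[
(\Lambda_+\psi,(\Dg+1)\Lambda_+\psi)<0
\]
for all these $\gamma$ and all nonzero $\psi\in\mathcal V$. Let $\gamma$ be an electronic minimizer for this
$\delta$. By Proposition \ref{electrons} it is a projection of rank $q$. Choose a nonzero
$\psi\in\mathcal V$ with $\gamma\psi=0$, and put $v=\Lambda_+\psi/\|\Lambda_+\psi\|$. Then
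$\gamma'=\gamma+\pr v$ lies in $\Sd$, and $\cE(\gamma')<\cE(\gamma)-1$. Take $u_R$ from Lemma
\ref{far}(ii) for $\gamma'$. Then $\gamma'-\pr{u_R}\in\Sd_{\partial q}$, and its energy tends to
$\cE(\gamma')+1<\cE(\gamma)$.
\end{proof}

\section{Outlook}\label{s6}

Two questions are not settled here. The first is whether Theorem \ref{main} holds for
neutral atoms with the physical $\alpha$ and $119\leq Z\leq137$, say in the Furry picture.
Case (b) covers these values of $\alpha Z$, but we do not claim that its constant admits
$\alpha=1/137$. The second concerns arbitrary $\delta\geq0$ with $\tr\delta\leq Z$. For the
physical $\alpha$ and $q\leq Z$, we have shown that this hypothesis suffices when $Z\leq34$, and
that it does not suffice for all $q$ when $126\leq Z\leq137$. We do not know the threshold, nor
whether neutral atoms have one.

\appendix

\section{Coulomb Energies and the Coulomb-Dirac Operator}

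We use the partial wave decomposition \cite[Section 4.6]{Thaller}. Let $\Pi$ be the
projection onto the four channels with spin-orbit number $\kappa=\pm1$. It commutes with
$D_Z$, $|p|$, and $r$. For a spinor $u$ we write
\[
u_1=\Pi u,\qquad u_2=u-u_1,\qquad\varrho_i(r)=r^2\int_{\mathbb S^2}|u_i(r\omega)|^2\rd\omega .
\]

The components of $u_2$ have orbital angular momentum at least one. So Hardy's
inequality improves to $\|u_2/r\|\leq\frac23\|pu_2\|$, and
$\|D_Zu_2\|\geq(1-\frac23\nu)\|pu_2\|$. Taking roots, we find
\begin{equation}\label{high}
r^{-1}\leq\tfrac23|p|,\qquad|p|\leq(1-\tfrac23\nu)^{-1}|D_Z|\qquad\text{on the range of }1-\Pi .
\end{equation}

The upper and the lower half of $u_1$ have the form
$\zeta(r)+(\boldsymbol\sigma\cdot\omega)\zeta'(r)$ with $\zeta(r),\zeta'(r)\in\cz^2$. Therefore
\begin{equation}\label{dipole}
|u_1(r\omega)|^2=\frac{\varrho_1(r)+\omega\cdot\mathbf b(r)}{4\pi r^2},\qquad|\mathbf b|\leq\varrho_1 .
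\end{equation}
The same holds for the density of any nonnegative operator on the range of $\Pi$. Let
$\rho^{\rm dip}$ be the second summand in \eqref{dipole}. The Coulomb energy of the first is
\[
D_{\rm rad}=\frac12\iint\frac{\varrho_1(r)\varrho_1(r')}{\max\{r,r'\}}\rd r\rd r' .
\]
The multipole expansion of $|x-y|^{-1}$ gives
\begin{equation}\label{multipole}
D[\rho^{\rm dip}]\leq\tfrac19D_{\rm rad},\qquad
(u_1,|x-a|^{-1}u_1)\leq\tfrac43(u_1,r^{-1}u_1)\quad(a\in\rz^3).
\end{equation}

Now fix a channel with $\kappa=\pm1$, and put $g=\sqrt{1-\nu^2}$. After a constant rotation
in $\cz^2$, the operator $D_Z$ maps $u=(a,b)\in L^2(\rz_+,\cz^2)$ to $h=(h_1,h_2)$, where
\begin{equation}\label{radial}
h_1=\frac{1-\nu}r\,a-b'-\kappa b,\qquad h_2=a'-\kappa a-\frac{1+\nu}r\,b .
\end{equation}
We introduce
\[
f_\pm=\bigl(\sqrt{1-\nu}\,a\pm\sqrt{1+\nu}\,b\bigr)/\sqrt2 .
\]
This substitution is a form of the classical reduction of the Coulomb-Dirac equation
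to non-integer angular momentum (Biedenharn \cite{Bied}). For $\nu\leq\sqrt3/2$,
$C_0^\infty(\rz_+,\cz^2)$ is an operator core. For larger $\nu$ one has to add one smooth function
of bounded support with $f_-=0$ and with $f_+=r^g$ near the origin
\cite[Theorem 5]{Mueller}, \cite[Section 2]{MM}. On this core
$f_-\in C_0^\infty(\rz_+)$.

\begin{lemma}\label{identity}
On the core,
\[
(1+\nu)\|h_1\|^2+(1-\nu)\|h_2\|^2=\sum_\pm\Bigl(\bigl\|f_\pm'\mp\tfrac grf_\pm\bigr\|^2+\|f_\pm\|^2\Bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{radial},
\[
\bigl(\sqrt{1-\nu}\,h_2\mp\sqrt{1+\nu}\,h_1\bigr)/\sqrt2=f_\pm'\mp\tfrac grf_\pm-\kappa f_\mp .
\]
Add the squared norms. The mixed terms sum to
$-2\kappa\Re\int(\overline{f_-}f_+)'\rd r=0$.
\end{proof}

\begin{lemma}\label{explicit}
If $\nu\leq\sqrt3/2$, then \eqref{constants} holds for $H=D_Z$ with $C_E=25.5$ and
$C_D=5.6$.
\end{lemma}

\begin{proof}
Put $c_1=2+\sqrt3$ and $c_2=(3+\sqrt3)/2$, so that $(1-\frac23\nu)^{-1}\leq c_2$. Set
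$n_i=\|u_i\|^2$, $t_i=(u_i,|D_Z|u_i)$, and $t=t_1+t_2$.

\textbf{Step 1. Comparison with the plane.} Let $L$ be the Friedrichs extension of
$-\partial_r^2-1/(4r^2)$. For $f\in C_0^\infty(\rz_+)$,
\[
\|f'\mp gf/r\|^2=\|f'\|^2+g(g\mp1)\|f/r\|^2\geq(f,Lf).
\]
Hence Lemma \ref{identity} gives $(1-\nu)L\leq(1+\nu)D_Z^2$ in each of the four channels.
Taking roots, $\sqrt L\leq c_1|D_Z|$. The operator $L$ is the Laplacian of $\rz^2$ on radial
functions. Collecting the eight radial components of $u_1$, we obtain
$\Phi:\rz^2\to\cz^8$ with
\[
2\pi r|\Phi|^2=\varrho_1(r),\qquad\|\Phi\|^2=n_1,\qquad(\Phi,|p|\Phi)\leq c_1t_1 .
\]

\textbf{Step 2. The exchange energy.} In the plane,
$r^{-1}\leq\frac12\Gamma(\frac14)^2\Gamma(\frac34)^{-2}|p|\leq4.377\,|p|$ (Herbst \cite{Herbst}).
By \eqref{multipole}, \eqref{free}, and \eqref{high},
\[
\||x-a|^{-1/2}u\|\leq\sqrt{\tfrac43\cdot4.377\,c_1t_1}+\sqrt{\tfrac\pi2c_2t_2}
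\leq\sqrt{(21.781+3.717)\,t}\,.
\]
So $|x-a|^{-1}\leq25.5\,|D_Z|$ for all $a$. We apply this to the columns of
$\gamma(\cdot,y)$ with $a=y$, integrate over $y$, and use $\gamma^2\leq|\gamma|$. This gives the value
of $C_E$.

\textbf{Step 3. The direct energy.} In the plane, the mean of $|x-y|^{-1}$ over the circle
$|x|=r$ is at least $1/\max\{r,|y|\}$, by Jensen's inequality for the logarithm. The
sharp Hardy-Littlewood-Sobolev and Sobolev constants in two dimensions are $2\sqrt\pi$
and $\sqrt\pi$ \cite{LL}. Therefore
\[
D_{\rm rad}\leq\sqrt\pi\,\|\Phi\|_{8/3}^4\leq\sqrt\pi\,\|\Phi\|_2^2\|\Phi\|_4^2\leq n_1(\Phi,|p|\Phi)\leq c_1n_1t_1 .
\]

The mixed density $\rho^\times=2\Re(u_1^*u_2)$ has mean zero on every sphere. On spherical
harmonics of degree $l\geq1$, the Coulomb kernel is
\[
\frac{4\pi}{2l+1}\,\frac{\min\{r,r'\}^l}{\max\{r,r'\}^{l+1}}\leq\frac{4\pi}{3\sqrt{rr'}} .
\]
By \eqref{dipole}, $|u_1|^2\leq\varrho_1/(2\pi r^2)$, so that
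$\|\rho^\times(r\,\cdot)\|^2_{L^2(\mathbb S^2)}\leq2\varrho_1\varrho_2/(\pi r^4)$. With the Schwarz
inequality and \eqref{high} we obtain
\begin{align*}
D[\rho^\times]&\leq\frac{2\pi}3\Bigl(\int_0^\infty r^{3/2}\|\rho^\times(r\,\cdot)\|_{L^2(\mathbb S^2)}\rd r\Bigr)^2\\
&\leq\tfrac43n_1(u_2,r^{-1}u_2)\leq\tfrac89c_2n_1t_2 .
\end{align*}
Radial densities are $D$-orthogonal to $\rho^{\rm dip}+\rho^\times$. So \eqref{multipole} gives
\begin{align*}
D[|u_1|^2+\rho^\times]&\leq D_{\rm rad}+2D[\rho^{\rm dip}]+2D[\rho^\times]\\
&\leq n_1\bigl(\tfrac{11}9c_1t_1+\tfrac{16}9c_2t_2\bigr)\leq4.57\,n_1t .
\end{align*}
By \eqref{free} and \eqref{high}, $D[|u_2|^2]\leq\frac4{3\pi}c_2n_2t_2\leq1.01\,n_2t$. The triangle
and Schwarz inequalities now yield $D[|u|^2]\leq5.58\,(n_1+n_2)\,t$.
\end{proof}

\begin{lemma}\label{uniform}
There is a constant $C$, independent of $\nu<1$, such that \eqref{constants} holds for
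$H=D_Z+\frac12$ with $C_E=C_D=C$, and
\begin{equation}\label{LT}
D[\rho_\gamma]\leq C\bigl(1+(\tr\gamma)^{2/3}\bigr)\tr(|H|\gamma)\qquad(\gamma\in F,\ 0\leq\gamma\leq1).
\end{equation}
\end{lemma}

\begin{proof}
Note that $\|u\|+\|D_Zu\|\leq4\|Hu\|$.

\textbf{Step 1. A pointwise bound.} Let $u$ lie in the core of a channel with
$\kappa=\pm1$. Lemma \ref{identity} and Hardy's inequality give
$\|f_-/r\|\leq2\|f_-'\|\leq C\|h\|$. Put
$G=(\sqrt{1+\nu}\,a+\sqrt{1-\nu}\,b)/\sqrt2$. Then $|u|^2=|G|^2+|f_-|^2$, and
\eqref{radial} shows that
\[
\bigl|G'-\tfrac grG+\tfrac{2\nu}rf_-\bigr|\leq|h|+|u| .
\]
Hence $\|G'-gG/r\|\leq C\|Hu\|$. Since $g>0$, we have
$(|G|^2)'\geq-2|G|\,|G'-gG/r|$, and we integrate this from $r$ to infinity. Together with
$|f_-(r)|^2\leq2\|f_-\|\|f_-'\|$, this gives
\begin{equation}\label{agmon}
\sup_r|u(r)|^2\leq C\|u\|\,\|Hu\| .
\end{equation}
The bound extends to the domain of $H$ in that channel.

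\textbf{Step 2. The channels $\kappa=\pm1$.} We use the method of Rumin \cite{Rumin}. Let
$0\leq\gamma\leq1$, and let $\varrho$ be the radial density of $\gamma_1=\Pi\gamma\Pi$. Put
$P_s=\chi_{[0,s]}(|H|)$. By \eqref{agmon}, the radial density of $P_s\gamma_1P_s$ is at most $Cs$.
By the triangle inequality, that of $(1-P_s)\gamma_1(1-P_s)$ is at least
$(\sqrt\varrho-\sqrt{Cs})_+^2$. Integrating over $s$ and $r$, we get
\[
\tr(|H|\gamma_1)\geq\frac1{6C}\int_0^\infty\varrho^2\rd r .
\]
By Hardy's integral inequality, the kernel $1/\max\{r,r'\}$ has norm $4$ on $L^2(\rz_+)$. With
\eqref{multipole} it follows that
\begin{equation}\label{low}
D[\rho_{\gamma_1}]\leq C\tr(|H|\gamma_1).
\end{equation}

\textbf{Step 3. Conclusion.} On the range of $1-\Pi$ we have $|p|\leq6|H|$. Let
$\gamma_2=(1-\Pi)\gamma(1-\Pi)$. Daubechies' inequality \cite{Daub} states
$\int\rho_{\gamma_2}^{4/3}\leq C\tr(|p|\gamma_2)$. The Hardy-Littlewood-Sobolev and H\"older
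inequalities give $D[\rho_{\gamma_2}]\leq C(\tr\gamma)^{2/3}\int\rho_{\gamma_2}^{4/3}$. Since
$\rho_\gamma\leq2\rho_{\gamma_1}+2\rho_{\gamma_2}$, this and \eqref{low} prove \eqref{LT}. The case of rank one
yields $C_D$.

Finally, let $\gamma\in F$ with $\|\gamma\|\leq1$, and write
$\gamma=\Pi\gamma\Pi+(1-\Pi)\gamma+\Pi\gamma(1-\Pi)$. The Schwarz inequality gives
$E[\Pi\gamma\Pi]\leq D[\rho_{\Pi|\gamma|\Pi}]$, and \eqref{low} applies. For the other two terms we use
Kato's inequality in the variable that carries $1-\Pi$. Each has exchange energy at most
$\frac\pi4\tr(|p|(1-\Pi)\gamma^2(1-\Pi))\leq C\tr(|H||\gamma|)$. This yields $C_E$.
\end{proof}

The last lemma supplies the eigenvalue sum used in case (a). It also shows that the
hypothesis $k_0\leq1/3$ admits screening by a full atom.

\begin{lemma}\label{shells}
Let $\nu\leq\sqrt3/2$. Then $\sum_{j\leq q}(1-E_j)\leq5.32+q/80$. Suppose in addition that
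$\alpha\leq1/137$ and $0\leq\delta\leq P$, where $P$ projects onto the $182$ eigenstates of $D_Z$
with principal quantum number at most six. Then $k_0\leq1/3$.
\end{lemma}

\begin{proof}
The shell with principal quantum number $s$ contains $2s^2$ states. By Sommerfeld's formula
\cite{Thaller}, their energies are
\[
E=(1+\nu^2/N^2)^{-1/2},\qquad N=s-|\kappa|+g_\kappa,\qquad g_\kappa=\sqrt{\kappa^2-\nu^2}.
\]
Here $N\geq s-\frac12$ and $g_\kappa\geq\frac12$. Thus
$1-E\leq\nu^2/(2N^2)\leq\frac32(2s-1)^{-2}$, which is less than $1/80$ for $s\geq6$. For $s=1$ we have
$1-E\leq\frac12$. The first five shells therefore contribute at most
\[
1+\sum_{s=2}^5\frac{3s^2}{(2s-1)^2}<5.32 ,
\]
and the first claim follows.

The density $\rho_P$ is radial. By \eqref{W} and Newton's theorem,
$\|\Wd\|\leq\tr(P/r)$. By the Hellmann-Feynman theorem, the expectation of $1/r$ in an
eigenstate is
\[
-\partial_\nu E=E^3\,\frac\nu{N^2}\Bigl(1+\frac{\nu^2}{Ng_\kappa}\Bigr).
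\]
For $s=1$ this equals $\nu/g\leq\sqrt3$. Hence
\[
\tr(P/r)\leq2\sqrt3+\sum_{s=2}^6\frac{\sqrt3\,s^2}{(s-\frac12)^2}\Bigl(1+\frac3{2s-1}\Bigr)<22.4 .
\]
Since $\|D_Z^{-1}\|\leq2$, we get $k_0\leq44.8/137<1/3$.
\end{proof}

\end{document}
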